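\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\avg#1{\langle#1\rangle}
\def\tr{\mathrm{tr}\,}
\def\be{\begin{equation}} \def\ee{\end{equation}}
\def\bea{\begin{eqnarray}} \def\eea{\end{eqnarray}}
\def\nn{\nonumber}

\begin{document}

\title{Exact mean-field phase diagram of triplet and singlet pairing in
dipolar Fermi gases with any number of components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fermi-surface BCS model of an $N$-component gas with dipolar and
contact interactions is solved at all temperatures. The free energy is
minimized over all uniform pairing matrices, with all partial waves kept,
for any contact interaction and dipolar coupling $0<g\le3$. The minimizer
is unique up to $U(N)$ rotations and is given by an orbit of a classical
particle in a central field. It consists of identical two-component
blocks, together with one polar component if $N$ is odd. At every
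temperature below the triplet critical temperature, a time-reversal
breaking phase lies between the triplet and singlet phases, and both
transitions are continuous. At weak coupling the ground state is in this
phase when the ratio of the singlet and triplet critical temperatures
lies between $1/e$ and $e$. This criterion is unchanged by a small
distortion of the Fermi surface.
\end{abstract}

\maketitle

Fermionic polar molecules have been cooled to quantum degeneracy
\cite{demarco,schindewolf}. Their dipolar interaction does not depend on
the hyperfine state, and shielded molecules are predicted to have nearly
state-independent scattering lengths as well \cite{mukherjee}. They are
therefore candidates for $SU(N)$-symmetric Fermi gases in which even and
odd parity Cooper pairs both form at first order in the interaction.

The onset of pairing in these gases is well understood. For one
component, Baranov {\it et al.} found the polar gap function
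$\sin(\frac\pi2\cos\theta)$ near $T_c$ \cite{baranov}. The singlet
solutions of the linearized gap equation were obtained in
Refs.~\cite{samokhin,shi2010}. Wu and Hirsch \cite{wh} showed that a
contact attraction can make the two channels degenerate, and that a
superposition of the two leading gap functions prefers a relative phase
$\pm\frac\pi2$, which breaks time-reversal (TR) symmetry. Coexistence was
left conditional on an inequality between Ginzburg-Landau coefficients,
and for larger even $N$ a unitary ansatz was adopted. Later studies
solved nonlinear gap equations numerically for one or two components
\cite{zhao,liao,qi,shi2013}. The closest are those of Qi, Shi and Zhai
\cite{qi} and Shi {\it et al.} \cite{shi2013}, who found the mixed phase
in models of a scattering resonance. These works do not determine the
global minimum among all pairing matrices, and they do not treat odd
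$N\ge3$.

In this article we find all global minimizers of the model of
Ref.~\cite{wh}, for every $N$, temperature, and contact interaction.
Axial symmetry, unitarity for even $N$, and the phase $\pm\frac\pi2$ are
derived, with no truncation of the partial waves. We prove that the mixed
phase occurs at every temperature below the triplet critical temperature,
and we bound its extent by formulas that become exact for the ground
state at weak coupling. For odd $N$ the minimizer is non-unitary outside
the polar phase, and one component keeps a line node however strong the
contact attraction is. Finally, we show that at weak coupling this
structure survives small corrections to the interaction, and we give the
mixed ground state in closed form.

Several ingredients come from earlier work. Convexity in
$\Delta^\dagger\Delta$ was used to select unitary states in
Refs.~\cite{cheng,wh}. Positivity of the linearized gap operator at a
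solution is a known test of global minimality \cite{hs,deuchert}. We
obtain this positivity by varying an unused component, a device from
low-rank semidefinite programming \cite{bm}. For pure $s$-wave pairing, it
is known that odd $N$ leaves one Fermi surface unpaired, because an
antisymmetric matrix of odd size is singular \cite{honerkamp}. We apply
the same algebraic fact to the on-site pair amplitude.

We begin with the model. The dipole moments $d$ point along the $z$-axis,
and the interaction is $V(\vec q)=4\pi d^2(\cos^2\theta_q-\frac13)+g_0$.
Following Ref.~\cite{wh}, we keep pairs of zero total momentum, evaluate
$V$ on the Fermi sphere, and restrict the band energy to $|\xi|<\omega$.
The density of states $\nu$ per component is constant in this shell. Let
$\hat n$ be the direction of $\vec k$, let $z=n_z$, and let $\avg{\cdot}$
be the average over $\hat n$. Kernels act with this average, and
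$(a,b)=\avg{a^\dagger b}$. The kernel $\nu V$ is
\be
U(\hat n,\hat n')=g\Big[\frac{2(z-z')^2}{|\hat n-\hat n'|^2}-1-\eta\Big],
\label{eq:U}
\ee
where $g=2\pi\nu d^2$ and $\eta=-\frac13-g_0/(2\pi d^2)$. In the notation
of Ref.~\cite{wh}, whose eigenvalues are defined with the density of
states $2\nu$, one has $g=3\pi\lambda/2$ and
$V_{00;0}=-\pi\lambda(1+3\eta)$. The experimental range $\lambda\le0.2$
quoted there means $g<1$.

A uniform BCS (quasi-free) state has the pair amplitude
$A_{\alpha\beta}(\hat n)$, defined as the expectation value of
$c_\beta(-\vec k)c_\alpha(\vec k)$ integrated over $\xi$. It obeys
$A(-\hat n)=-A(\hat n)^T$ and $\|A\|\le\omega$. With
$E=\sqrt{\xi^2+x}$ and $k_B=1$, define
\be
K(x)=\int_0^\omega\! d\xi\,\frac{\tanh(E/2T)}{E},\quad
G(x)=\int_0^x\!K(y)\,dy .
\ee
The function $\delta K(\delta^2)$ increases strictly from $0$ to $\omega$
for $\delta\ge0$. Since $0<-\partial_E[\tanh(E/2T)/E]\le E^{-2}$, we also
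have
\be
0<Y(x)\equiv-2xK'(x)\le\int_0^\omega\frac{x\,d\xi}{E^3}<1 .
\label{eq:Y}
\ee

We measure free energies from the normal state in units of $\nu/2$. The
Bogoliubov Hamiltonian with gap matrix $\Delta$ has free energy
$-\avg{\tr G(\Delta^\dagger\Delta)}$, and its thermal state has
$A=\Delta K(\Delta^\dagger\Delta)$. By the Gibbs variational principle,
the kinetic and entropic terms of any state add up to at least
$\avg{2\,\mathrm{Re}\,\tr\Delta^\dagger A-\tr G(\Delta^\dagger\Delta)}$,
with equality only for that thermal state. Choosing $\Delta$ to match $A$
gives the lowest free energy at fixed $A$:
\bea
F[A]&=&\avg{\tr\Phi(A^\dagger A)}+\tr(A,UA),\nn\\
\Phi(a^2)&=&\sup_{\delta\ge0}\,[2a\delta-G(\delta^2)] .
\label{eq:F}
\eea
At $a=\delta K(\delta^2)$ one has $\Phi'(a^2)=1/K(\delta^2)$, so $\Phi$ is
increasing and strictly convex. This variational principle remains valid
when $U$ has repulsive channels, as it does here.

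The solution is expressed through the boundary value problem
\bea
&&\psi''+gK(|\psi|^2)\psi=0,\qquad \psi=s+ip,\label{eq:ode}\\
&&p'(1)=0,\qquad s(1)+\eta s'(1)=0,\label{eq:bc}
\eea
where $s(z)$ is real and even, and $p(z)$ is real and odd. Given a
solution, put $Q(z)=gK(|\psi(z)|^2)$. Let $u$ and $v$ be the even and odd
solutions of $y''+Qy=0$ with $u(0)=v'(0)=1$, so that $uv'-u'v=1$. Then
$\psi=Su+iPv$, and we choose $S,P\ge0$. The relevant stability conditions
will turn out to be
\bea
&&v'(z)>0\quad\mbox{for }0\le z<1,\label{eq:odd}\\
&&\eta\le\eta_Q\equiv-u(1)/u'(1).\label{eq:even}
\eea
At $T=0$ the solution $\psi=0$ has $Q=\infty$ and is regarded as violating
Eq.~(\ref{eq:odd}). Define $T_p$ by $gK(0)=\pi^2/4$. For $0<g\le3$, all
real $\eta$, all $T\ge0$ and all $N\ge1$, we prove two statements.

(I) {\it Exactly one solution $\psi$ of
Eqs.~(\ref{eq:ode},\ref{eq:bc}) satisfies
Eqs.~(\ref{eq:odd},\ref{eq:even}). Exactly one odd solution $ip_0$
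satisfies Eq.~(\ref{eq:odd}), and $p_0\neq0$ if and only if $T<T_p$. The
global minimizers of $F$ have precisely the gap matrices
\bea
\Delta&=&{\cal O}\,[\,D\oplus\cdots\oplus D\ (\oplus\,p_0)\,]\,{\cal O}^T,
\quad {\cal O}\in U(N),\nn\\
D&=&(s+ip\,\sigma^z)\,i\sigma^y .
\label{eq:main}
\eea
There are $\lfloor N/2\rfloor$ blocks $D$, and the last entry is present
for odd $N$.}

(II) {\it The function $\psi$ depends continuously on $\eta$ and $T$. For
each $T<T_p$ there are numbers $\eta_\pm(T)$ with
\be
-\frac{2g}{\pi^2-2g}<\eta_-<0<\eta_+<\frac{2g}{\pi^2+2g},
\label{eq:window}
\ee
such that $\psi$ is polar ($S=0$) for $\eta\le\eta_-$, mixed ($SP>0$) for
$\eta_-<\eta<\eta_+$, and singlet ($P=0$) for $\eta\ge\eta_+$. For
$T\ge T_p$ one has $P=0$, and $S>0$ if and only if
$\eta>\kappa^{-1}\cot\kappa$, where $\kappa^2=gK(0)$.}

The proof treats the columns of $A$ separately. For a vector-valued
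function $b$, with no symmetry imposed, let
$f[b]=\avg{\Phi(|b|^2)}+(b,Ub)$. Jensen's inequality gives
\be
F[A]\ge\sum_{j=1}^N f[Ae_j]
\label{eq:columns}
\ee
for every orthonormal basis $e_j$. Suppose that $a=K(|\psi|^2)\psi$ obeys
the gap equation $\psi=-Ua$. This says that $La=0$, where
\be
L=g/Q+U .
\ee
The tangent inequality for $\Phi$ then yields
\be
f[b]-f[a]\ge(b,Lb),
\label{eq:tangent}
\ee
with equality only if $|b|=|a|$. Here $a$ and $b$ may have any numbers of
components. Thus, if $L\ge0$, the minimizers of $f$ are exactly the
functions with $|b|=|a|$ whose components lie in $\ker L$.

To decide when $L\ge0$, we decompose it in the azimuthal number $m$. Put
$z=\tanh w$ and $\zeta=|w-w'|$, and let $\varphi$ be the relative azimuth.
Then $|z-z'|=\sinh\zeta/(\cosh w\cosh w')$, and
\bea
\frac{2(z-z')^2}{|\hat n-\hat n'|^2}
&=&\frac{|z-z'|\sinh\zeta}{\cosh\zeta-\cos\varphi}\nn\\
&=&|z-z'|\sum_m e^{-|m|\zeta+im\varphi}.
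\label{eq:poisson}
\eea
The $m=0$ kernel is $g(|z-z'|-1-\eta)$, as found in
Refs.~\cite{baranov,samokhin}. Folded onto $[0,1]$ with measure $dz'$, it
becomes $-g\min(z,z')$ on odd functions and $g[\max(z,z')-1-\eta]$ on even
functions. Hence, for axisymmetric $b$, the relation $y=-Ub$ is equivalent
to $y''=-gb$ together with the conditions (\ref{eq:bc}) on the odd and even
parts of $y$. This turns the gap equation into
Eqs.~(\ref{eq:ode},\ref{eq:bc}). Since $Q$ is even, there are three
sectors to consider.

In the odd $m=0$ sector, $\min(z,z')$ is the Green function of
$-\partial_z^2$ with $y(0)=y'(1)=0$. Thus $L\ge0$ if and only if the lowest
eigenvalue of $-y''=\mu Qy$ with these boundary conditions is at least
one. By Sturm's comparison theorem this is Eq.~(\ref{eq:odd}). The kernel
of $L$ is then spanned by $Qv$ if $v'(1)=0$, and is zero otherwise.

In the even $m=0$ sector, assume Eq.~(\ref{eq:odd}). Then $u'<0$ on
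$(0,1]$. Indeed, $u/v$ is strictly decreasing, so $u$ has at most one zero.
Up to that zero $u$ is concave, and beyond it $-u'v=1-uv'>0$. Now
$\avg{Qu}=|u'(1)|$, and $L(Qu)$ is the constant $g[u(1)+\eta u'(1)]$.
Writing $b=b_\perp+\avg{b}Qu/|u'(1)|$, so that $\avg{b_\perp}=0$, we obtain
\be
(b,Lb)=(b_\perp,Lb_\perp)+g(\eta_Q-\eta)|\avg{b}|^2 .
\label{eq:split}
\ee
Because $\max(z,z')=z+z'-\min(z,z')$, the first term equals the odd-sector
form evaluated on the restriction of $b_\perp$ to $[0,1]$. It is positive
for $b_\perp\ne0$, since $\int_0^1Qv\,dz\neq0$. Thus $L\ge0$ in this sector
if and only if Eq.~(\ref{eq:even}) holds, and the only possible zero mode
is then $Qu$.

In the sectors $m\ne0$, we use $|z-z'|\le2\tanh(\zeta/2)$. The maximum of
$e^{-\zeta}\tanh(\zeta/2)$ is $c_*=3-2\sqrt2$, so the kernel $U_m$ takes
values in $[0,2gc_*]$. It is the sum of the constant $gc_*$, which is a
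nonnegative operator, and a kernel of modulus at most $gc_*$. The
Cauchy-Schwarz inequality gives
\be
(b,U_mb)\ge-gc_*\avg{|b|}^2\ge-c_*\avg{Q}\,\avg{g|b|^2/Q}.
\label{eq:m}
\ee
Hence $L$ is strictly positive in all these sectors if
$\avg{Q}<3+2\sqrt2$.

The bound on $\avg Q$ comes from the nonlinear equation. We claim that
every solution of Eq.~(\ref{eq:ode}) obeying Eq.~(\ref{eq:odd}) has
$\rho=|\psi|^2$ monotonic on $[0,1]$, and that
\be
\avg{Q}\le\pi^2/4+g .
\label{eq:apriori}
\ee
For $g\le3$ the right side is below $3+2\sqrt2$.

To prove the claim, read Eq.~(\ref{eq:ode}) as planar motion in a central
field, with $z$ as the time. The energy ${\cal E}=|\psi'|^2+gG(\rho)$ and
the angular momentum $\ell=sp'-ps'=SP$ are conserved, and
\be
\rho''=2|\psi'|^2-2Q\rho=2{\cal E}-2g[G(\rho)+\rho K(\rho)].
\label{eq:rho}
\ee
We also use a quantity that would be conserved for a harmonic force
\cite{fradkin}:
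\be
J=u'v'+Quv,\qquad J'=Q'uv,\qquad J(0)=0 .
\label{eq:J}
\ee
If $S=0$, then $\rho$ is monotonic by Eq.~(\ref{eq:odd}). If $P=0<S$, then
$Q'>0$ as long as $u>0$. A zero of $u$ in $(0,1]$ would have both $J>0$
and $J=u'v'\le0$. So $u>0$ on $[0,1]$, and $\rho$ decreases.

If $SP>0$ and $\rho$ is not constant, then $\rho''(0)\ne0$ by uniqueness
for Eq.~(\ref{eq:rho}). Suppose that $\rho'$ has a first zero
$h\in(0,1]$. There $S^2uu'=-P^2vv'\le0$, so $u(h)\ge0$ and $uv>0$ on
$(0,h)$. Also $\psi'=i\ell\psi/\rho$ at $h$, which gives
\be
SP\,J(h)=sp\,(Q-\ell^2/\rho^2)=-sp\,\rho''/(2\rho).
\ee
If $\rho'>0$ on $(0,h)$, then $\rho''(h)\le0$ and this expression is
nonnegative, whereas Eq.~(\ref{eq:J}) gives $J(h)<0$. If $\rho'<0$, both
signs are reversed. Either case is a contradiction, so $\rho$ is
monotonic.

If $\rho$ increases, Eq.~(\ref{eq:rho}) shows that $\rho'$ is concave.
Then $\rho'(zt)\ge z\rho'(t)$ for $z,t\in[0,1]$, and integration over $t$
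gives $\rho(z)\ge z^2\rho(1)$. Otherwise $\rho'(1)\le0$, so $u(1)\ge0$, $u$
is concave, and $\rho(z)\ge S^2u^2\ge(1-z)^2\rho(0)$. By
Eq.~(\ref{eq:Y}), $Q$ therefore exceeds its minimum by at most $-g\ln z$
or $-g\ln(1-z)$, respectively. Equation (\ref{eq:odd}) and Sturm comparison
give $\min Q\le\pi^2/4$. Integration proves Eq.~(\ref{eq:apriori}).

It follows that a solution of Eqs.~(\ref{eq:ode},\ref{eq:bc}) has $L\ge0$
on the whole sphere exactly when Eqs.~(\ref{eq:odd},\ref{eq:even}) hold.
There is at most one such solution, because Eq.~(\ref{eq:tangent}) fixes
$|\psi|$, and with it $Q$, $S$ and $P$.

For existence, minimize $f$ over axisymmetric functions $\vec a(z)$ with
values in $\mathbb R^3$ and $|\vec a|\le\omega$. A minimizer exists, since
this set is weakly compact in $L^2$, the first term of $f$ is convex and
continuous, and $U$ is compact. By convexity, $\vec a$ also minimizes
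$\avg{\Phi(|\vec b|^2)-2\vec\psi\cdot\vec b}$ with $\vec\psi=-U\vec a$.
Hence $\vec a=K(|\vec\psi|^2)\vec\psi$ and $\vec\psi''+Q\vec\psi=0$. If
$\vec\psi\not\equiv0$, energy conservation makes its zeros simple, so $Q$
has at worst logarithmic singularities, even at $T=0$. The three
components solve one linear second-order equation, and a rotation therefore
makes the third vanish. Inserting a small third component $\epsilon b$
changes $f$ by $\epsilon^2(b,Lb)+o(\epsilon^2)$. Thus $L\ge0$ for $m=0$.
This also excludes $\vec\psi\equiv0$ at $T=0$, where $L$ would equal $U$.

Applying Eq.~(\ref{eq:tangent}) to $\vec a(-z)$ now shows that
$|\vec\psi|$ is even. So $\vec\psi=u\vec S+v\vec P$ with
$\vec S\cdot\vec P=0$, and $\psi=|\vec S|u+i|\vec P|v$ is the required
solution. We write $a_\psi=K(|\psi|^2)\psi$ and $f_*=f[a_\psi]=\min f$.
For bounded $\eta$ the solutions are bounded in $C^2$, and $f$ is
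continuous in $(\eta,T)$ uniformly in its argument. Limits of minimizers
are therefore minimizers, and uniqueness implies that $\psi$ is continuous
in $(\eta,T)$.

We first consider the polar state. The same minimization restricted to odd
functions gives a unique odd solution $ip_0$ obeying Eq.~(\ref{eq:odd}). It
does not depend on $\eta$. For $T<T_p$ the zero solution violates
Eq.~(\ref{eq:odd}), so both $p_0$ and $\psi$ are nonzero. For $T\ge T_p$,
any nonzero solution has $Q<\pi^2/4$ almost everywhere, so $v'(1)>0$ and
$P=0$. The zero solution has $u=\cos\kappa z$, which gives the last
assertion of (II).

Let $a_0=K(p_0^2)p_0$. By Eqs.~(\ref{eq:split}-\ref{eq:apriori}), the
operator $L$ built from $p_0$ is nonnegative on all functions of zero
mean, for every $\eta$. Consequently
\be
f[b]\ge f_0\equiv f[a_0]\quad\mbox{whenever }\avg{b}=0,
\label{eq:zeromean}
\ee
with equality only if $b$ is $a_0$ times a constant unit vector. This
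inequality will settle the case of odd $N$.

For $T<T_p$, we have $\psi=ip_0$ exactly when $\eta\le\eta_-$, where
$\eta_-$ is the value of $\eta_Q$ for $p_0$. Whenever $v'(1)=0$, the
Wronskian gives $\eta_Q=u(1)v(1)$, and Eq.~(\ref{eq:J}) becomes the sum
rule
\be
Q(1)\,\eta_Q=\int_0^1Q'uv\,dz .
\label{eq:sum}
\ee
For the polar state $Q'=-gYv'/v$, so $Q(1)\eta_-=-g\int_0^1Yuv'dz$. If
$\eta_-\ge0$, then $u\ge0$ and the two sides have different signs. Hence
$\eta_-<0$, and $u$ has a zero $z_0<1$. Using $2uv'=1+(uv)'$, we find
\be
Q(1)|\eta_-|\le g\int_0^{z_0}uv'dz=\frac{gz_0}2<\frac g2 .
\ee
For $y=p_0/p_0(1)$, energy conservation and Eq.~(\ref{eq:Y}) give
\be
y'^2\le2\!\int_y^1\![Q(1)-g\ln t]\,t\,dt\le\Big[Q(1)+\frac g2\Big](1-y^2).
\ee
Since $y$ rises from $0$ to $1$ on $[0,1]$, this requires
$Q(1)+g/2\ge\pi^2/4$. The lower bound in Eq.~(\ref{eq:window}) follows. In
particular, the purely dipolar gas ($\eta=-\frac13$) stays polar down to
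$T=0$ if $g\le\pi^2/8$, that is, $\lambda\le\pi/12$.

We next consider the singlet state and its boundary with the mixed state.
Let $s_\sigma$ be the even real solution of Eq.~(\ref{eq:ode}) with
$s_\sigma(0)=\sigma>0$. If it obeys Eq.~(\ref{eq:odd}), we have seen that it
is positive on $[0,1]$. It is then the minimizer at
$\eta(\sigma)=-s_\sigma(1)/s_\sigma'(1)>0$. For $\tilde\sigma>\sigma$,
\be
(s_{\tilde\sigma}'s_\sigma-s_\sigma's_{\tilde\sigma})'
=(Q_\sigma-Q_{\tilde\sigma})s_\sigma s_{\tilde\sigma}
\ee
is positive as long as $s_{\tilde\sigma}>s_\sigma$. Thus
$s_{\tilde\sigma}/s_\sigma$ increases throughout $[0,1]$. It follows that
$Q_{\tilde\sigma}<Q_\sigma$, that Eq.~(\ref{eq:odd}) continues to hold, and
that $\eta(\tilde\sigma)>\eta(\sigma)$. As $\sigma\to\infty$, the bound
$|s_\sigma''|\le g\omega$ gives $Q_\sigma\to0$ and $\eta(\sigma)\to\infty$.
The singlet phase therefore occupies a half-line of positive $\eta$, which
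is closed by continuity of $\psi$. Call its endpoint $\eta_+>0$.

In the interval $\eta_-<\eta<\eta_+$ the minimizer is neither polar nor
singlet, so it is mixed. There $v'(1)=0$, and by continuity this also holds
at $\eta_+$. At that point $Q'=-gYu'/u$, and Eq.~(\ref{eq:sum}) gives
\be
Q(1)\eta_+=g\int_0^1Y|u'|v\,dz<\frac g2(1-\eta_+).
\ee
Moreover $Q(1)=\max Q\ge\pi^2/4$, because $v'(1)=0$. This proves the upper
bound in Eq.~(\ref{eq:window}) and completes (II).

The mixed state is obtained by quadrature from
\be
\rho'^2=4\rho[{\cal E}-gG(\rho)]-4\ell^2,\qquad(\arg\psi)'=\ell/\rho,
\ee
with ${\cal E}$ and $\ell$ fixed by Eqs.~(\ref{eq:bc},\ref{eq:odd}). Since
$\rho'(1)=-2\eta s'(1)^2$, its gap is smallest at the equator for $\eta<0$
and at the poles for $\eta>0$. At $\eta=0$ the orbit is a semicircle:
\be
\psi=\Delta_0\,e^{i\frac\pi2\cos\theta},\qquad gK(\Delta_0^2)=\pi^2/4 .
\label{eq:circle}
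\ee
Equations (\ref{eq:ode}-\ref{eq:even}) are checked by substitution. Despite
the dipolar anisotropy, the gap in each block $D$ is then exactly
isotropic at all $T<T_p$. This point is $V_{00;0}/\lambda=-\pi$, to be
compared with the degeneracy located numerically near $-3.15$ in
Ref.~\cite{wh}.

We now return to the $N\times N$ pairing matrices and finish the proof of
(I). Equation (\ref{eq:columns}) gives $F\ge Nf_*$. For even $N$,
Eq.~(\ref{eq:main}) attains this bound, because $D^\dagger D=|\psi|^2I$ and
the nonzero entries of $D$ are $\psi(z)$ and $-\psi(-z)$. Conversely, if
$F[A]=Nf_*$, then $Ae$ minimizes $f$ for every unit vector $e$. Hence
$A^\dagger A=|a_\psi|^2I$, and all entries of $A$ lie in $\ker L$. It
follows that $\Delta=uX+vZ$ with constant matrices $X=-X^T$ and $Z=Z^T$.
The functions $u^2$, $uv$ and $v^2$ are linearly independent, so
$\Delta^\dagger\Delta=|\psi|^2I$ means
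\be
X^\dagger X=S^2I,\quad Z^\dagger Z=P^2I,\quad X^\dagger Z+Z^\dagger X=0 .
\ee
If $P>0$, Takagi's factorization \cite{horn} brings $Z$ to $PI$ by a
$U(N)$ rotation. Then $X$ is real and antisymmetric, and a real orthogonal
rotation brings it to $SC$, where $C=i\sigma^y\oplus\cdots\oplus i\sigma^y$.
If $P=0$, the unitary normal form of an antisymmetric matrix \cite{horn}
gives $X=SC$ directly. Every minimizer is thus equivalent to $pI+sC$, so
the minimizers form a single $U(N)$ orbit. When $S=0$, the same argument
applies to odd $N$.

Let $N$ be odd and $S>0$. The on-site amplitude $\avg{A}$ is antisymmetric,
so it has a null vector. After a $U(N)$ rotation this is the last basis
vector $e_N$. Equations (\ref{eq:columns}) and (\ref{eq:zeromean}) give
\be
F[A]\ge(N-1)f_*+f_0,
\ee
and Eq.~(\ref{eq:main}) attains this bound. In the case of equality,
$A_{jN}=c_ja_0$ with $\sum_j|c_j|^2=1$, and the other columns minimize $f$.
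Fermi statistics gives $A_{Nj}=c_ja_0$. If $c_j\ne0$ for some $j<N$ and
$a_0\ne0$, then $a_0$ lies in the kernel of the operator $L$ built from
$\psi$. Subtracting the gap equation for $p_0$ gives
$K(|\psi|^2)=K(p_0^2)$, or $|\psi|=|p_0|$. This is impossible at $z=0$.
Hence $A$ is block diagonal, and the result for even $N$ applies to its
first $N-1$ components. This proves (I).

The broken symmetries can be read from the form $pI+sC$. For even $N$,
$U(N)$ is reduced to $O(N)$ in the polar phase and to $USp(N)$ in the
singlet phase, the familiar patterns for symmetric and antisymmetric
tensors \cite{li}. The mixed phase retains their intersection $U(N/2)$.
The numbers of broken generators are $N(N+1)/2$, $N(N-1)/2$ and $3N^2/4$,
respectively. For $N>2$, the first of these corrects the count of $N^2/2$
spin modes plus one phonon given in Ref.~\cite{wh}. The mixed and singlet
phases are fully gapped for even $N$. For odd $N$, the last component
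becomes superfluid at $T_p$ and has an equatorial line node for every
$\eta$.

The model (\ref{eq:U}) omits corrections of relative order $g$, such as the
Fermi surface distortion. These can shift the mixed phase by an amount
comparable to its width, so it is useful to have a criterion that is
insensitive to them. Let $U_0$ be $U/g$ at $\eta=0$, and consider
$U=g(U_0+W)$. We assume that the kernel $W$ is real, symmetric, and
invariant under inversion and rotations about the $z$-axis. We also assume
that $|W|\le\varepsilon$, and that its azimuthal average has Lipschitz
constant at most $\varepsilon$ in $z$. This includes $W=-\eta$. It also
includes a slightly spheroidal Fermi surface, for which $|z-z'|$ is
multiplied by a smooth function close to one \cite{shi2010}.

Let $-1/q_s$ and $-1/q_p$ be the lowest even and odd eigenvalues of
$U_0+W$. The critical temperatures $T_{s,p}$ of the two channels are
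defined by $gK(0)=q_{s,p}$. Put $\Delta_{s,p}=\pi e^{-\gamma}T_{s,p}$,
where $\gamma$ is Euler's constant.

(III) {\it For sufficiently small $g$ and $\varepsilon$, at all $T$ and
$N$, the minimizers still form a single orbit of the form
(\ref{eq:main}), with $s$ even and $p,p_0$ odd in $z$. At $T=0$, let
$g,\varepsilon\to0$ with $\tau=\ln(T_s/T_p)$ fixed. Then $\psi$ is
eventually polar if $\tau<-1$, singlet if $\tau>1$, and mixed if
$|\tau|<1$. In the last case, uniformly in $z$,}
\be
\frac{\psi(z)}{\sqrt{\Delta_s\Delta_p}}\longrightarrow
e^{i\pi z/2}+\tau\,e^{-i\pi z/2}.
\label{eq:weak}
\ee

For the proof, note that the axisymmetric eigenfunctions of $U_0$ are
$\cos(j\pi z/2)$ and $\sin(j\pi z/2)$ with $j$ odd, and their eigenvalues
are $-4/(j\pi)^2$. By Eq.~(\ref{eq:m}), all other eigenvalues are at least
$-c_*$. Thus $-\frac{\pi^2}4U_0$ has the eigenvalue one once in each
parity, and the rest of its spectrum lies below $\frac12$.

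Take any sequence $g,\varepsilon\to0$ with arbitrary temperatures, and the
axisymmetric $\mathbb R^3$-valued minimizers used above. Put
$R=\max|\vec\psi|$ and $q=gK(R^2)$. The Hessian of
$\frac12\Phi(|\vec a|^2)$ has eigenvalues $1/K$ and $1/(K-Y)$, which are at
most $g/(q-g)$ if $q>g$. The second variation along $\sin(\pi z/2)$
therefore gives $q\le\pi^2/4+o(1)$.

If $R>0$, let $\vec y=\vec\psi/R$. By Eq.~(\ref{eq:Y}),
$0\le Q-q\le-g\ln|\vec y|$, so the gap equation reads
\be
\vec y=-(U_0+W)[\,q\vec y+O(g)\,]
\ee
with a uniformly small error. The $m=0$ kernel is Lipschitz. Hence a
subsequence of $\vec y$ converges uniformly and then, by the same equation,
in Lipschitz norm. Its limit $\vec y_0$ is nonzero. This forces
$q\to\pi^2/4$ and
$\vec y_0=\vec\alpha\cos(\pi z/2)+\vec\beta\sin(\pi z/2)$. The zeros of
$\vec y_0$ are simple, so near each of them one component of $\vec y$ has
slope bounded away from zero. Therefore $\ln|\vec y|\to\ln|\vec y_0|$ and
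$Q\to\pi^2/4$ in $L^2$.

Write $L=gQ^{-1/2}(1-B)Q^{-1/2}$, with $B=-Q^{1/2}(U_0+W)Q^{1/2}$. Since
the kernels are bounded, $B\to-\frac{\pi^2}4U_0$ in Hilbert-Schmidt norm.
Eventually $B$ has just two eigenvalues above $\frac12$, both with $m=0$.
The three components of $\vec a$ lie in $\ker L$, so they are again linearly
dependent. As before, this gives $L\ge0$, an even $Q$, and $\psi=Su+iPv$.
Now $Q^{1/2}u$ and $Q^{1/2}v$ are the leading even and odd eigenfunctions of
$B$. Suitably normalized, $u$ and $v$ tend uniformly to $\cos(\pi z/2)$ and
$\sin(\pi z/2)$, so $u^2$, $uv$ and $v^2$ are independent.

The same estimates apply to the minimizer among odd functions. They give
Eq.~(\ref{eq:zeromean}), because the only even zero mode of the limiting
operator, $\cos(\pi z/2)$, has nonzero mean. If $R=0$ in either problem,
then $Q$ is a constant no larger than $\pi^2/4+o(1)$, and the required
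positivity follows from the second variation and the spectrum of $U_0$.
These are all the facts used in classifying the matrices, so
Eq.~(\ref{eq:main}) holds. As the sequence was arbitrary, the first part of
(III) follows.

At $T=0$ we have $K(x)=\mathrm{arsinh}(\omega/\sqrt x)$ and $R/\omega\to0$.
The usual BCS asymptotics give $q_s/g=\ln(2\omega/\Delta_s)+o(1)$. Hence
$(Q-q_s)/g=\ln(\Delta_s/|\psi|)+o(1)$. Let $\phi_s$ be the eigenfunction
belonging to $q_s$, normalized to tend to $\cos(\pi z/2)$, and let
$\mu_s\le1$ be the leading even eigenvalue of $B$. Projecting
$\mu_su=-(U_0+W)Qu$ onto $\phi_s$ gives
\be
\avg{\phi_su\,(Q-q_s)}=(\mu_s-1)\,q_s\avg{\phi_su}\le0,
\ee
with equality if $S>0$. The odd sector gives the analogous relation.

Along the subsequence, $\psi=M[e^{i\pi z/2}+te^{-i\pi z/2}+o(1)]$ with
$M>0$ and $-1\le t\le1$. The Fourier series of the logarithm gives
$\avg{(1\pm\cos\pi z)\ln|1+te^{-i\pi z}|}=\pm t/2$. Up to $o(1)$, the two
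relations thus become
\be
\ln M+\frac t2\ge\ln\Delta_s,\qquad \ln M-\frac t2\ge\ln\Delta_p,
\ee
with equality in each channel that is present. A polar state has $t=-1$
and requires $\tau\le-1$. A singlet state has $t=1$ and requires
$\tau\ge1$. A mixed state has $t=\tau$ and $M^2/(\Delta_s\Delta_p)\to1$,
and requires $|\tau|\le1$. This proves (III).

For $W=-\eta$ one has $q_p=\pi^2/4$ and $\cot\sqrt{q_s}=\eta\sqrt{q_s}$, so
$\tau\simeq\pi^2\eta/(2g)$. Therefore $\eta_\pm(0)/g\to\pm2/\pi^2$ as
$g\to0$, and both outer bounds in Eq.~(\ref{eq:window}) are asymptotically
exact.

In summary, the uniform mean-field problem for the $N$-component dipolar
gas reduces to motion in a central field. The polar and singlet phases are
radial orbits, and the TR breaking phase is an orbit with nonzero angular
momentum. The latter separates the two pure phases at every $T<T_p$, with
boundaries that are the same for all $N\ge2$. At weak coupling it is the
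ground state for $e^{-1}<T_s/T_p<e$. The smallest gap of its blocks is then
$\sqrt{\Delta_s\Delta_p}\,(1-|\tau|)$ to leading order, which closes
linearly at both ends of the window.

These results concern uniform pairing in the Fermi-surface model. They do
not cover the resonant regime of Refs.~\cite{qi,shi2013}, where the radial
momentum dependence matters, or instabilities in the particle-hole channel.
For odd $N$, particle-hole asymmetry couples a non-unitary condensate to
the magnetization \cite{cherng}, and its effect on the state
(\ref{eq:main}) remains to be studied.

\end{document}
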